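\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,xcolor,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\Gstates}{\mathfrak{G}}
\newcommand{\Kdd}{\mathfrak{d}}
\newcommand{\wt}{\operatorname{wt}}

\newcommand{\vtx}[4]{\begin{tikzpicture}[scale=0.65,font=\small,baseline=-3pt]
  \node (l) at (-1,0) {$#1$}; \node (t) at (0,1) {$#2$};
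  \node (r) at (1,0) {$#3$};  \node (b) at (0,-1) {$#4$};
  \draw (l) -- (r); \draw (t) -- (b);
\end{tikzpicture}}

\newcommand{\colblock}[4]{\begin{tikzpicture}[scale=0.65,font=\small]
  \draw (0,0.3) node[below] {$p$} -- (0,4.7) node[above] {$\infty$};
  \draw (-0.7,4) node[left] {$\delta_1$} -- (0.7,4) node[right] {$#1$};
  \draw (-0.7,3) node[left] {$\delta_2$} -- (0.7,3) node[right] {$#2$};
  \draw (-0.7,2) node[left] {$\delta_3$} -- (0.7,2) node[right] {$#3$};
  \draw (-0.7,1) node[left] {$\delta_4$} -- (0.7,1) node[right] {$#4$};
\end{tikzpicture}}

\begin{document}

\title[Double Grothendieck polynomials, one column at a time]{Double Grothendieck polynomials,\\ one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buciumas and Scrimshaw that the partition function of a colored six-vertex model is a double Grothendieck polynomial.
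Equivalently, we prove the bumpless pipe dream formula of Lascoux and Weigandt.
The proof builds the model one column at a time and obtains the weights of the new column from a single Leibniz rule for divided differences.
It does not use the Yang--Baxter equation, a transition formula, or a computer calculation.
\end{abstract}

\maketitle

%===============================================================================
\section{Introduction}
\label{sec:intro}

Solvable lattice models are a rich source of formulas for special polynomials.
One writes the polynomial as a partition function, and the Yang--Baxter equation converts a local identity among the weights into a functional equation for the whole sum.
This method has been used to count alternating sign matrices~\cite{Kup96} and to study symmetric Grothendieck polynomials~\cite{MS13}.
Its colored version, in which the paths record a permutation, reaches nonsymmetric families such as Demazure atoms~\cite{BBBG21} and Lascoux polynomials~\cite{BSW20}.

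The double Grothendieck polynomials $G_w$ of~\cite{LS82,FK94} represent Schubert varieties in the equivariant K-theory of the flag variety.
Lascoux~\cite{Las02} expressed them as sums over alternating sign matrices.
Weigandt~\cite{Wei21} supplied the details of his argument and recast the result in terms of bumpless pipe dreams, extending the formula of Lam, Lee, and Shimozono~\cite{LLS21} for double Schubert polynomials.
Buciumas and Scrimshaw~\cite{BS22} then encoded these pipe dreams as the states of a colored six-vertex model $\Gstates_w$.
Their main theorem says that its partition function is $\beta^{\ell(w)} G_w$.
The proof in~\cite{Wei21} requires a K-theoretic transition formula and a matching decomposition of the set of pipe dreams.
The proof in~\cite{BS22} requires an $R$-matrix and a colored Yang--Baxter equation, which is established there by a computer calculation with $64 \times 64$ matrices.

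In this paper, we prove the same theorem (Theorem~\ref{thm:main}) directly from the definition of $G_w$.
We cut the grid after $k$ columns, so that the right boundary becomes a word of colors and empty edges.
We then show by induction on $k$ that the partition functions of these smaller grids satisfy the divided difference relations.
What makes this short is that most of the relations never have to be checked.
The braid relations, which are already needed to define $G_w$, provide a family of polynomials satisfying all of them (Lemma~\ref{lemma:extension}).
To identify that family with ours, it is enough to check one relation for each word, and we may choose which one.
We choose the relation that carries an empty edge upward until it forces a blank vertex.
This relation follows from the Leibniz rule~\eqref{eq:leibniz} applied to the weight of that one vertex (Lemma~\ref{lemma:block}).
In particular, we never commute two rows of the model, and there is no table of local configurations to verify.

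Several other proofs are known in special cases.
For single Schubert polynomials, Huang~\cite{Hua23} checked the divided difference recurrence using moves within two adjacent rows; see also~\cite{Xio20,Yu24}.
When $\yy = 0$, there are bijections with ordinary pipe dreams~\cite{GH23,HSY24}.
For double Schubert polynomials, the formula can be obtained from hybrid or generic pipe dreams~\cite{KU23,KZJ24}.
A version of the K-theoretic formula also arises by specializing the puzzle rule of~\cite{FGX23}.
The closest precedent that we know for our induction is due to Lascoux~\cite{Las07}.
He added one line at a time to the uncolored model and identified the truncated partition functions, up to a monomial, with Grassmannian Schubert polynomials.
We also borrow a standard device from the study of Pieri--Chevalley formulas, which is to commute a variable past a string of divided differences and to read the resulting operators as sorting operators~\cite{PR99,Pon13}.

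Section~\ref{sec:background} fixes notation and recalls the polynomials and the model.
Section~\ref{sec:proof} contains the proof and its translation to bumpless pipe dreams.

%===============================================================================
\section{Background}
\label{sec:background}

Throughout, $n$ is a positive integer, and $\xx = (x_1, \dotsc, x_n)$, $\yy = (y_1, \dotsc, y_n)$, and $\beta$ are indeterminates.
We work in the ring $R = \ZZ[\beta^{\pm 1}][\xx, \yy]$.
Put $x \oplus y := x + y + \beta x y$ and
\[
u_i := 1 + \beta x_i, \qquad v_j := 1 + \beta y_j,
\qquad \text{so that} \qquad
\beta (x_i \oplus y_j) = u_i v_j - 1.
\]

\subsection{Permutations and words}

The symmetric group $S_n$ has simple transpositions $s_i$, length function $\ell$, and longest element $w_0$.
A \defn{word} is a finite sequence in the ordered alphabet $1 < 2 < \cdots < n < \infty$.
Letters other than $\infty$ are called \defn{finite}.
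We write concatenation as juxtaposition, and $\infty^r$ for $r$ copies of $\infty$.
The word $w s_i$ is obtained from $w$ by exchanging $w_i$ and $w_{i+1}$.

For $0 \leq k \leq n$, let $W_k$ be the set of all rearrangements of
\[
\omega_k := \infty^{n-k} \, k \cdots 2 \, 1.
\]
Note that $\omega_k$ is the lexicographically largest word in $W_k$.
In one-line notation, we have $W_n = S_n$ and $\omega_n = w_0$.

\subsection{Divided difference operators}

Let $s_i$ act on $R$ by exchanging $x_i$ and $x_{i+1}$.
The \defn{K-theoretic divided difference operator} $\Kdd_i$ and its rescaling $\Delta_i$ are given by
\[
\Kdd_i f := \frac{u_{i+1} f - u_i \, s_i f}{x_i - x_{i+1}},
\qquad\qquad
\Delta_i f := \beta^{-1} \Kdd_i f = \frac{u_{i+1} f - u_i \, s_i f}{u_i - u_{i+1}}.
\]
The polynomial $\Delta_i f$ is always $s_i$-invariant.
If $g$ is $s_i$-invariant, then $\Delta_i (g f) = g \Delta_i f$ and $\Delta_i g = -g$.
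We also have the \defn{Leibniz rule}
\begin{equation}
\label{eq:leibniz}
\Delta_i (u_i f) = u_{i+1} (1 + \Delta_i) f,
\end{equation}
since both sides equal $u_i u_{i+1} (f - s_i f) / (u_i - u_{i+1})$.

The only result that we quote is the classical fact~\cite{LS82,FK94} that the $\Kdd_i$, and hence the $\Delta_i$, satisfy the braid relations
\[
\Delta_i \Delta_{i+1} \Delta_i = \Delta_{i+1} \Delta_i \Delta_{i+1},
\qquad\qquad
\Delta_i \Delta_j = \Delta_j \Delta_i \quad (\lvert i - j \rvert > 1).
\]
Thus $\Delta_\sigma := \Delta_{i_1} \cdots \Delta_{i_l}$ does not depend on the reduced expression $\sigma = s_{i_1} \cdots s_{i_l}$.

\subsection{Grothendieck polynomials}

The \defn{double Grothendieck polynomials} $G_w = G_w(\xx, \yy; \beta)$, for $w \in S_n$, are determined by
\begin{equation}
\label{eq:grothendieck}
G_{w_0} = \prod_{i + j \leq n} x_i \oplus y_j,
\qquad\qquad
G_w = \Kdd_i G_{w s_i} \quad \text{if } w_i < w_{i+1}.
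\end{equation}
The braid relations are what make this recursion consistent.

\subsection{The colored model}

We recall the model of~\cite{BS22}.
We write $j$ for the color called $c_j$ there, and $\infty$ for the empty label called $0$ there.
This reverses the order $c_1 > \cdots > c_n > 0$.

\begin{figure}[ht]
\[
\begin{array}{c@{\;}c@{\;}c@{\;}c@{\;}c@{\;}c@{\;}c}
\toprule
\mathtt{a}_1 & \mathtt{a}_2 & \mathtt{a}_2^{\dagger} & \mathtt{b}_1 & \mathtt{b}_2 & \mathtt{c}_1 & \mathtt{c}_2 \\
\midrule
\vtx{\infty}{\infty}{\infty}{\infty} &
\vtx{d}{d}{c}{c} &
\vtx{c}{d}{c}{d} &
\vtx{\infty}{c}{\infty}{c} &
\vtx{c}{\infty}{c}{\infty} &
\vtx{c}{c}{\infty}{\infty} &
\vtx{\infty}{\infty}{c}{c} \\
\midrule
u_i v_j - 1 & 1 & 1 & 1 & 1 & u_i v_j & 1 \\
\bottomrule
\end{array}
\]
\caption{The admissible vertices and their weights in row $i$ and column $j$. The letters $c$ and $d$ are finite, with $c < d$.}
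\label{fig:weights}
\end{figure}

Take an $n \times n$ grid, with rows numbered from the top and columns from the left.
A \defn{state} of the model $\Gstates_w$ is a labeling of the edges by letters in which every vertex appears in Figure~\ref{fig:weights}.
The left and top boundary edges carry $\infty$, the bottom boundary reads $1, \dotsc, n$ from left to right, and the right boundary reads $w$ from top to bottom.
The \defn{weight} of a state is the product of the weights of its vertices.
The \defn{partition function} $Z(\Gstates_w; \xx, \yy; \beta)$ is the sum of the weights of all states.

Figure~\ref{fig:weights} amounts to two rules.
\begin{enumerate}
\item[(V1)] Suppose the right label is finite.
Then the vertex sorts: its left and bottom labels are distinct, the larger one goes to the top, and the smaller one goes to the right.
The weight is $1$.
\item[(V2)] Suppose the right label is $\infty$.
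If the bottom label is finite, then it goes to the top, the left label is $\infty$, and the weight is $1$.
If the bottom label is $\infty$, then the left label goes to the top, and the weight is $u_i v_j$ or $u_i v_j - 1$ according as that label is finite or $\infty$.
\end{enumerate}
We call the vertex $\mathtt{a}_1$ \defn{blank}.
It is the only vertex whose top and right labels are both $\infty$.
Hence, if the top label and the first $r$ right labels of a column are $\infty$, then its first $r$ vertices are blank.

%===============================================================================
\section{The partition function of the colored model}
\label{sec:proof}

\subsection{Coherent functions}

Consider an $R$-valued function $F$ on a set of words that is closed under rearrangement.
We say that $F$ is \defn{coherent} if, for all $w$ and $i$,
\begin{equation}
\label{eq:coherent}
\Delta_i F(w) =
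\begin{cases}
F(w s_i) & \text{if } w_i > w_{i+1}, \\
-F(w) & \text{if } w_i \leq w_{i+1}.
\end{cases}
\end{equation}

\begin{lemma}
\label{lemma:extension}
Let $f \in R$ be symmetric in $x_1, \dotsc, x_{n-k}$.
Then there is a coherent function $F$ on $W_k$ with $F(\omega_k) = f$.
\end{lemma}

\begin{proof}
For $w \in W_k$, form $\widetilde{w} \in S_n$ by replacing the letters $\infty$ with $k+1, \dotsc, n$ from left to right.
Set
\[
F(w) := (-1)^{\binom{n-k}{2}} \Delta_{\widetilde{w}^{-1} w_0} f.
\]
If $w_i \leq w_{i+1}$, then $\widetilde{w}_i < \widetilde{w}_{i+1}$, and so $\Delta_{\widetilde{w}^{-1} w_0} = \Delta_i \Delta_{(\widetilde{w} s_i)^{-1} w_0}$.
Thus $F(w)$ is $s_i$-invariant, which gives the second case of~\eqref{eq:coherent}.
If $w_i < w_{i+1}$, then $\widetilde{w} s_i = \widetilde{w s_i}$, and the same factorization gives $F(w) = \Delta_i F(w s_i)$.
This is the first case.
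For $w = \omega_k$, the permutation $\widetilde{w}^{-1} w_0$ is the longest element of $S_{n-k}$.
Each of the $\binom{n-k}{2}$ factors of $\Delta_{\widetilde{w}^{-1} w_0}$ then multiplies $f$ by $-1$, so $F(\omega_k) = f$.
\end{proof}

\subsection{Adding a column}

For a word $w$ of length $n$, let $Z_k(w)$ be the partition function of the first $k$ columns of the model, with right boundary $w$.
Thus $Z_0(\infty^n) = 1$ and $Z_n(w) = Z(\Gstates_w; \xx, \yy; \beta)$.
At every vertex, the top and right labels are a rearrangement of the left and bottom labels, so $Z_k(w) = 0$ unless $w \in W_k$.
For $k \geq 1$, we have
\begin{equation}
\label{eq:column}
Z_k(w) = \sum_C \wt(C) \, Z_{k-1}(\text{left labels of } C),
\end{equation}
where $C$ runs over the admissible labelings of column $k$ with top label $\infty$, bottom label $k$, and right labels $w$.

We first treat the words in which every $\infty$ is at the front.

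\begin{lemma}
\label{lemma:front}
Suppose that $k \geq 1$ and that $w \in W_k$ begins with $\infty^{n-k}$.
Let $w^-$ be obtained from $w$ by changing $k$ to $\infty$.
Then
\[
Z_k(w) = Z_{k-1}(w^-) \prod_{i=1}^{n-k} (u_i v_k - 1).
\]
\end{lemma}

\begin{proof}
The first $n-k$ vertices of column $k$ are blank, and the other $k$ vertices sort by~(V1).
The left labels of the latter are $1, \dotsc, k-1, \infty$ in some order.
So $k$ travels up the column until it meets $\infty$, at which point $k$ turns right and $\infty$ travels to the top.
All other left labels pass straight across.
Hence~\eqref{eq:column} has a single term, with left labels $w^-$.
\end{proof}

For any other word, we move the first misplaced $\infty$ to the front.

\begin{lemma}
\label{lemma:block}
Suppose that $Z_{k-1}$ is coherent.
Let $\infty^r \alpha \infty \eta \in W_k$, where $\alpha$ is a word of $m - 1 \geq 1$ finite letters.
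Then
\[
Z_k(\infty^r \alpha \infty \eta) = \Delta_{r+m-1} \cdots \Delta_{r+1} \, Z_k(\infty^{r+1} \alpha \eta).
\]
\end{lemma}

\begin{figure}[ht]
\[
\colblock{\alpha_1}{\alpha_2}{\alpha_3}{\infty}
\hspace{70pt}
\colblock{\infty}{\alpha_1}{\alpha_2}{\alpha_3}
\]
\caption{The block for $m = 4$, as it appears in $A$ (left) and in $B$ (right).}
\label{fig:block}
\end{figure}

\begin{proof}
Expand both partition functions by~\eqref{eq:column}.
In both, the first $r$ vertices of column $k$ are blank.
Call the next $m$ vertices the \defn{block}.
Fix a labeling of the vertices below the block, with right labels $\eta$ and left labels $\eta'$, and let $p$ be the label on the bottom edge of the block.
The weights in column $k$ outside the block are the same on both sides and commute with $\Delta_{r+1}, \dotsc, \Delta_{r+m-1}$, so we may ignore them.

Shift the indices of the rows and variables so that the block occupies rows $1, \dotsc, m$, and write $v = v_k$.
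Then $H(\delta) := Z_{k-1}(\infty^r \delta \eta')$ is a coherent function on words $\delta$ of length $m$.
Sum the weight of the block times $H(\text{left labels})$ over all labelings of the block.
Call the result $A$ when the right labels are $\alpha \infty$, and $B$ when they are $\infty \alpha$ (see Figure~\ref{fig:block}).
We must show that $A = \Delta B$, where $\Delta := \Delta_{m-1} \cdots \Delta_1$.

Let $\delta \pi_i$ be the word $\delta$ with its letters in positions $i$ and $i+1$ put in weakly decreasing order, and set
\[
S := \{ \delta \mid \delta \pi_{m-1} \cdots \pi_1 = \infty \alpha \}.
\]
The words in $S$ are rearrangements of $\infty \alpha$, so their letters are distinct.
The only one ending in $\infty$ is $\alpha \infty$.
Consider the $m-1$ vertices whose right labels are $\alpha$; on both sides, the label above them is $\infty$.
By~(V1), they can have left labels $\gamma$ and bottom label $c$ if and only if $\gamma c \in S$, and their labeling is then unique and has weight $1$.

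In $B$, the remaining vertex is blank, so
\[
B = (u_1 v - 1) \sum_{\gamma \,:\, \gamma p \in S} H(\infty \gamma).
\]
Put $D := (1 + \Delta_{m-1}) \cdots (1 + \Delta_1)$.
Iterating~\eqref{eq:leibniz} gives $\Delta (u_1 f) = u_m D f$, and therefore
\begin{equation}
\label{eq:DeltaB}
\Delta B = \sum_{\gamma \,:\, \gamma p \in S} \bigl( u_m v \, D H(\infty \gamma) - \Delta H(\infty \gamma) \bigr).
\end{equation}
By coherence, $(1 + \Delta_i) H(\delta)$ equals $H(\delta) + H(\delta s_i)$ if $\delta_i > \delta_{i+1}$, and $0$ otherwise.
When $\delta$ has distinct letters, this is the sum of $H$ over the preimages of $\delta$ under $\pi_i$.

Suppose that $p = \infty$.
The only term in~\eqref{eq:DeltaB} is $\gamma = \alpha$.
We have $\Delta H(\infty \alpha) = H(\alpha \infty)$ and $D H(\infty \alpha) = \sum_{\delta \in S} H(\delta)$, so
\[
\Delta B = u_m v \sum_{\delta \in S} H(\delta) - H(\alpha \infty).
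\]
This is $A$.
Indeed, by~(V2), the lowest vertex in $A$ sends its left label upward with weight $u_m v$, less $1$ if that label is $\infty$.

Suppose that $p$ is finite.
Then each $\gamma$ in~\eqref{eq:DeltaB} contains exactly one $\infty$, say $\gamma_j = \infty$.
The first $j-1$ operators applied in $D$ produce only words with $\infty$ in position $j+1$, and $1 + \Delta_j$ kills each of the resulting terms.
So $D H(\infty \gamma) = 0$.
In $\Delta H(\infty \gamma)$, every $\Delta_i$ moves an $\infty$ one step to the right, except for $\Delta_j$, which meets two letters $\infty$ and changes the sign.
So $\Delta H(\infty \gamma) = -H(\gamma \infty)$, and
\[
\Delta B = \sum_{\gamma \,:\, \gamma p \in S} H(\gamma \infty).
\]
This is again $A$, since by~(V2) the lowest vertex in $A$ now has left label $\infty$ and sends $p$ upward with weight $1$.
\end{proof}

These two lemmas give one relation for every word, which is all that we need.

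\begin{proposition}
\label{prop:coherent}
For $0 \leq k \leq n$, the function $Z_k$ is coherent, and
\begin{equation}
\label{eq:top}
Z_k(\omega_k) = \prod_{j=1}^{k} \prod_{i=1}^{n-j} (u_i v_j - 1).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $k$; the case $k = 0$ holds because $\Delta_i 1 = -1$.
Since $\omega_k^- = \omega_{k-1}$, Lemma~\ref{lemma:front} gives~\eqref{eq:top}.
This product is symmetric in $x_1, \dotsc, x_{n-k}$, so Lemma~\ref{lemma:extension} provides a coherent $F$ with $F(\omega_k) = Z_k(\omega_k)$.
We show that $Z_k(w) = F(w)$ for all $w \in W_k$ by descending lexicographic induction.
Let $w \neq \omega_k$.

If $w$ does not begin with $\infty^{n-k}$, then it has the form $\infty^r \alpha \infty \eta$ of Lemma~\ref{lemma:block}.
That lemma expresses $Z_k(w)$ in terms of the value of $Z_k$ at the larger word $\infty^{r+1} \alpha \eta$, and $F$ satisfies the same identity by~\eqref{eq:coherent}.

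If $w$ begins with $\infty^{n-k}$, then $w_i < w_{i+1}$ for some $i > n-k$.
We have $w^-_i < w^-_{i+1}$ and $(w s_i)^- = w^- s_i$, and the product in Lemma~\ref{lemma:front} does not involve $x_i$ or $x_{i+1}$.
The coherence of $Z_{k-1}$ therefore gives $Z_k(w) = \Delta_i Z_k(w s_i)$.
Again $w s_i$ is larger than $w$, and $F$ satisfies the same identity.
\end{proof}

\begin{theorem}[{\cite{BS22}}]
\label{thm:main}
For every $w \in S_n$, we have
\[
Z(\Gstates_w; \xx, \yy; \beta) = \beta^{\ell(w)} G_w(\xx, \yy; \beta).
\]
\end{theorem}

\begin{proof}
Take $k = n$ in Proposition~\ref{prop:coherent}.
It gives $Z_n(w_0) = \beta^{\ell(w_0)} G_{w_0}$, and $Z_n(w) = \beta^{-1} \Kdd_i Z_n(w s_i)$ whenever $w_i < w_{i+1}$.
Hence $\beta^{-\ell(w)} Z_n(w)$ satisfies the recursion~\eqref{eq:grothendieck}.
\end{proof}

\begin{example}
Let $w = 2143$, and write $t_{ij} = u_i v_j - 1$.
By Lemma~\ref{lemma:front}, we have $Z_4(2143) = Z_3(2 \, 1 \, \infty \, 3)$.
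We apply Lemma~\ref{lemma:block} with $r = 0$, $\alpha = 21$, and $\eta = 3$.
Only $p = \eta' = \infty$ contributes.
The words in $S$ and their values are
\[
\begin{array}{ccccc}
\toprule
\delta & \infty \, 2 \, 1 & \infty \, 1 \, 2 & 2 \, \infty \, 1 & 2 \, 1 \, \infty \\
\midrule
H(\delta) & t_{11} t_{12} t_{21} & t_{11} t_{12} & t_{11} t_{21} & t_{11} \\
\bottomrule
\end{array}
\]
Here $B = t_{13} \cdot t_{11} t_{12} t_{21} = \beta^4 G_{4213}$, and the identity $\Delta_2 \Delta_1 B = A$ reads
\[
\beta^2 G_{2143} = t_{11} t_{33} + u_3 v_3 \, (t_{11} t_{21} + t_{11} t_{12} + t_{11} t_{12} t_{21}).
\]
The four terms are the weights of the four states of $\Gstates_{2143}$.
\end{example}

\begin{remark}
The braid relations enter only through Lemma~\ref{lemma:extension}, where they do the work that the Yang--Baxter equation does in~\cite{BS22}.
Our argument does not reprove the integrability of the model, which is a separate result of that paper.
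\end{remark}

\subsection{Bumpless pipe dreams}

We end by recalling the translation, noted in~\cite{BS22}, to the language of~\cite{Wei21}.
Draw a pipe along every edge of a state that has a finite label, and then erase the labels.
The result is a \defn{bumpless pipe dream} $P$, in which $\mathtt{a}_1$ becomes an empty tile, $\mathtt{c}_1$ becomes an upward elbow, and both $\mathtt{a}_2$ and $\mathtt{a}_2^{\dagger}$ become a crossing.
Conversely, label the pipes of $P$ by $1, \dotsc, n$ along the bottom and propagate the labels, sorting them at each crossing as in~(V1).
This recovers a unique state.
The permutation on its right boundary is the \defn{key} $\partial P$; see~\cite[Sec.~2.3]{Wei21}.
So the states of $\Gstates_w$ correspond to the bumpless pipe dreams with key $w$, and Theorem~\ref{thm:main} takes the following form.

\begin{corollary}[{\cite{Las02}, \cite[Thm.~1.1]{Wei21}}]
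For every $w \in S_n$, we have
\[
G_w(\xx, \yy; \beta) = \beta^{-\ell(w)} \sum_{\partial P = w} \;
\prod_{\substack{(i,j) \text{ an empty} \\ \text{tile of } P}} \beta (x_i \oplus y_j)
\prod_{\substack{(i,j) \text{ an upward} \\ \text{elbow of } P}} \bigl( 1 + \beta (x_i \oplus y_j) \bigr).
\]
\end{corollary}

\end{document}
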